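\documentclass[final,a4paper]{aipproc}
\layoutstyle{6x9}
\usepackage{amsmath}
\newcommand{\gev}{\,{\rm GeV}}

\begin{document}

\title{Quark weak charges without nucleon structure input}
\author{Claude}
\date{Autonomous unpublished manuscript}
{address={}}

\begin{abstract}
Charge symmetry violation and the strange and charm seas shift the weak
charges extracted from parity-violating deep inelastic scattering by
1--2\%. We show that these corrections can be eliminated. When a
final-state hadron is identified, the four couplings $C_{1u}$, $C_{1d}$,
$C_{2u}$ and $C_{2d}$ are fixed by an eigenvalue problem built from
measured cross sections alone. The result holds at leading power, to all
orders in the strong coupling, for arbitrary parton distributions and
fragmentation functions, subject to a rank condition that can be tested
on unpolarised data. We also derive an inclusive identity that is free of
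the same corrections.
\end{abstract}

\maketitle

\section{Introduction}

A precision measurement on a hadronic target can reveal new physics only
if the strong-interaction effects are known better than the signal. One
way to achieve this is to calculate them. The other is to find an
observable from which they cancel.

Young \cite{Young} described the first strategy for parity-violating deep
inelastic scattering (PVDIS). Lattice QCD had replaced a $\pm$1.5--2\%
uncertainty from charge symmetry violation (CSV) by a correction of
0.4--0.6\%. Later work found larger, and poorly known, corrections from
strange and charm quarks \cite{WangThomas}. The most recent study of the
Jefferson Lab program concludes that the weak mixing angle must be fitted
together with the parton distributions \cite{JAM}.

Here we follow the second strategy. Our main result,
Eq.~(\ref{eq:root}), determines the individual quark weak charges from
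semi-inclusive data, with no correction at leading power from CSV, sea
quarks or nuclear structure. It uses no parton distribution,
fragmentation function or flavour symmetry as input. The advance is
theoretical. We know of no existing data of the required kind, and we
quote no new value for a coupling or for a new-physics scale. The
remaining corrections and the statistical cost are discussed in the final
section.

\section{Quark weak charges}

With $\gamma_5=+1$ on right-handed fields, the couplings are defined by
\begin{equation}
{\cal L}_{PV}=\frac{G_F}{\sqrt2}\sum_q\left[
C_{1q}\,\bar e\gamma^\mu\gamma_5e\,\bar q\gamma_\mu q+
C_{2q}\,\bar e\gamma^\mu e\,\bar q\gamma_\mu\gamma_5q\right].
\end{equation}
Atomic parity violation and elastic scattering \cite{YCTR,Qweak} give
$C_{1u}\simeq-0.19$ and $C_{1d}\simeq0.34$. The $C_{2q}$ are much less
well known \cite{PVDIS}, and are a principal target of the SoLID
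experiment \cite{SoLID}.

We will need the asymmetry for scattering from a single parton. For
electron helicity $\zeta=\pm1$ and quark-field chirality $\chi=\pm1$, the
sum of the photon and contact amplitudes is proportional to
\begin{equation}
e_q+\frac{\kappa}{2}\left(\zeta C_{1q}+\chi C_{2q}\right),
\qquad \kappa=\frac{G_FQ^2}{2\sqrt2\,\pi\alpha}.
\end{equation}
Its square is weighted by 1 when the electron and parton helicities
agree, and by $(1-y)^2$ otherwise. The parton helicity is $\chi$ for a
quark and $-\chi$ for an antiquark. Summing over $\chi$ gives, to first
order in $\kappa$,
\begin{equation}
\hat\sigma_a^\zeta\propto e_a^2\left[1+(1-y)^2\right]
\left[1+\zeta\kappa\,(v_a+w_aY)\right],
\qquad Y=\frac{1-(1-y)^2}{1+(1-y)^2},
\label{eq:parton}
\end{equation}
where $a$ labels a quark or antiquark and
\begin{equation}
v_q=v_{\bar q}=\frac{C_{1q}}{e_q},\qquad
w_q=-w_{\bar q}=\frac{C_{2q}}{e_q}.
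\label{eq:vw}
\end{equation}
A measured asymmetry is an average of $\kappa(v_a+w_aY)$ over partons.
Nucleon structure enters through the weights in this average, and it
matters because $v_u\simeq-0.28$ and $v_d\simeq-1.03$ are far apart.

\section{Charge symmetry breaking and sea quarks}

For a charge-symmetric deuteron containing only $u$ and $d$ quarks the
weights are known \cite{CahnGilman,Bjorken}. Expanding about this limit,
with generation-independent couplings, the $Y$-independent part of the
inclusive asymmetry is
\begin{equation}
\frac{A}{\kappa}=\frac{4v_u+v_d}{5}+\frac{4}{25}(v_d-v_u)\,
\frac{\delta d^+-\delta u^++2s^+-2c^+}{u^++d^+}.
\label{eq:deuteron}
\end{equation}
Here $q^\pm=q\pm\bar q$, $\delta u=u^p-d^n$ and $\delta d=d^p-u^n$.

The estimate in Ref.~\cite{Young} rests on lattice results for one moment
of $\delta u$ and $\delta d$ \cite{Horsley}. These have since been
chirally extrapolated \cite{Shanahan} and supplemented by QED effects
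\cite{WTY}. Wang and Thomas \cite{WangThomas} evaluated all the terms in
Eq.~(\ref{eq:deuteron}), and their axial counterparts. They found
corrections of 1--2\% at $Q^2=10\gev^2$, with substantial differences
between global fits. The SoLID goal is 0.6\%. Simultaneous fits
\cite{JAM,H1} propagate such uncertainties within a chosen
parametrisation of the distributions.

Inclusive electron scattering at one $Q^2$ cannot avoid this input. Let
$f_a$ be $e_a^2$ times the distribution of parton $a$. In the parton
model, the cross section and asymmetry on each target provide the three
functions $\sum_af_a$, $\sum_av_af_a$ and $\sum_aw_af_a$. The vectors
$(1,v_a,w_a)$ for $a=u,\bar u,d$ have determinant
$\pm2w_u(v_d-v_u)\neq0$. Any small change in the couplings can therefore
be compensated exactly by small changes in $u$, $\bar u$ and $d$. These
remain positive on any closed range of $x$ where they were positive
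before.

With two values of $Q^2$, one combination can be recovered. Let $F_2[g]$
be the structure function formed from the electromagnetic current and
$\sum_qg_q\bar q\gamma^\mu q$. The unpolarised cross section gives
$F_2[e]$, and the helicity difference gives $F_2[C_1]$ after the usual
separation in $y$. For massless quarks, terms with the two currents on
different quark lines first appear at order $\alpha_s^3$ \cite{VVM}.
Through order $\alpha_s^2$, therefore,
\begin{equation}
\frac{F_2[g]}{x}=\sum_qe_qg_qF_q,\qquad
F_q=c_{\rm ns}\otimes q^++\mbox{(flavour-independent terms)}.
\end{equation}
Every difference $F_q-F_{q'}$ is a non-singlet. All such differences
evolve from $Q_0^2$ to $Q^2$ with the same known kernel $E$
\cite{MochVogt}. If ${\cal D}F=F(Q^2)-E\otimes F(Q_0^2)$, then
${\cal D}(F_q-F_{q'})=0$, so that ${\cal D}F_q$ is independent of
flavour. Wherever it is nonzero,
\begin{equation}
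\frac{{\cal D}\left(F_2[C_1]/x\right)}{{\cal D}\left(F_2[e]/x\right)}
=\frac{\sum_qe_qC_{1q}}{\sum_qe_q^2}.
\label{eq:twoscale}
\end{equation}
For two generations with equal couplings the right-hand side is
$\frac35(2C_{1u}-C_{1d})$, which is the first term of
Eq.~(\ref{eq:deuteron}) with no correction. This holds on any target,
whatever the CSV, strangeness and charm at $Q_0^2$.\footnote{Quark-mass
effects and QED evolution between the two scales are not included.}
However, ${\cal D}F_q$ arises only from pair creation between the two
scales, which is a small effect in the valence region. Observing the
final state gives a larger signal and all four couplings.

\section{Weak charges from identified hadrons}

Electroweak semi-inclusive scattering has been studied with transverse
momentum dependence \cite{BJM,ChenYang} and, in collinear factorisation,
through order $\alpha_s^2$ \cite{Bonino}. Those works express the
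asymmetries in terms of nonperturbative functions, which we now remove.

The linear algebra we use originates in latent structure analysis
\cite{Anderson,LRA}, and is familiar from the variational method in
lattice spectroscopy \cite{LW}. The closest ideas in collider physics are
the largely self-calibrating light-flavour tags used at the $Z$ pole
\cite{LEP} and the demixing of jet samples \cite{Topics,Simplex}. The
observation made here is that the electron helicity supplies the extra
index which makes the flavour decomposition unique, and that the
eigenvalues are then the weak charges. To our knowledge this is new.

\subsection{Factorised cross sections}

Consider $e+T\to e+h+X$ with an unpolarised target $T$, summed over the
spin of the hadron $h$. Let $z$ be the hadron's momentum fraction and
$q_T=P_{hT}/z$. We integrate over azimuth and weight by $J_0(bq_T)$
\cite{Bessel}, at a fixed $b$ with $bQ\gg1$. We use two established
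results. Both hold to all orders in $\alpha_s$, up to powers of $1/(bQ)$
and of hadronic scales divided by $Q$.

The first is transverse-momentum factorisation \cite{Collins,JMY}. The
weighted cross section is an ordinary product,
\begin{equation}
\sigma^\zeta=\sum_a\hat\sigma_a^\zeta(y,Q^2)\,
\tilde f_{a/T}(x,b)\,\tilde D_{h/a}(z,b).
\label{eq:tmd}
\end{equation}
The sum runs over the $p=2n_f$ active quarks and antiquarks. The function
$\tilde f$ does not depend on the hadron, and $\tilde D$ does not depend
on the target. Soft and collinear gluons are contained in these
functions. Terms involving transverse quark spin vary as $\cos2\phi$ or
$\sin2\phi$ \cite{BJM}, and are removed by the azimuthal integral.

The second concerns the hard factor $\hat\sigma_a^\zeta$. It is the
elastic electron--parton cross section computed with the massless quark
form factors, which conserve flavour and chirality \cite{STW} and are
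real at spacelike momentum transfer. Apart from a common factor, they
make the replacements
\begin{equation}
e_q\to e_q+\eta_V\sum_{q'}e_{q'},\quad
C_{1q}\to C_{1q}+\eta_V\sum_{q'}C_{1q'},\quad
C_{2q}\to C_{2q}+\eta_A\sum_{q'}C_{2q'}.
\label{eq:singlet}
\end{equation}
The singlet coefficients $\eta_V={\cal O}(\alpha_s^3)$ \cite{Baikov} and
$\eta_A={\cal O}(\alpha_s^2)$ \cite{Primo} are purely perturbative. With
these replacements understood, Eqs.~(\ref{eq:parton}) and (\ref{eq:vw})
hold to all orders in $\alpha_s$.

We now arrange the data at fixed $Q^2$ and $b$ into two matrices. A row
$i$ specifies the target, $x$ and $y$. A column $j$ specifies a hadron
species and an interval of $z$. Define
\begin{equation}
S_{ij}=\sigma^+_{ij}+\sigma^-_{ij},\qquad
\Delta_{ij}=(\sigma^+_{ij}-\sigma^-_{ij})/\kappa,
\end{equation}
and let $Y$ denote the diagonal matrix with entries $Y_i$. We absorb the
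helicity-summed hard factor and $\tilde f_{a/T}$ into a vector $f_a$,
indexed by the rows, and collect the fragmentation functions into a
vector $D_a$, indexed by the columns. Equations~(\ref{eq:parton}) and
(\ref{eq:tmd}) become
\begin{equation}
S=\sum_af_aD_a^T,\qquad
\Delta=\sum_a(v_a+w_aY)\,f_aD_a^T.
\label{eq:matrices}
\end{equation}

\subsection{The eigenvalue problem}

Suppose that each detected hadron is counted with a weight $r_j$, of
either sign. We look for weights for which the asymmetry is the same
linear function of $Y$ on every target and at every $x$:
\begin{equation}
\Delta\,r=(v+wY)\,S\,r,\qquad S\,r\neq0.
\label{eq:root}
\end{equation}
This equation contains only measured quantities. Our main result is the
following.

\begin{quote}
{\em If the matrix $(S,\,YS)$, formed by placing $S$ and $YS$ side by
side, has rank $2p$, then Eq.~(\ref{eq:root}) has a solution $r$ if and
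only if}
\begin{equation}
(v,w)=\left(\frac{C_{1q}}{e_q},\ \pm\frac{C_{2q}}{e_q}\right)
\label{eq:result}
\end{equation}
{\em for some active flavour $q$.}
\end{quote}

To prove this, let $f$ be the matrix with columns $f_a$ and $D$ the
matrix with rows $D_a^T$. Then
\begin{equation}
(S,\,YS)=(f,\,Yf)\begin{pmatrix}D&0\\0&D\end{pmatrix}.
\end{equation}
The inner dimension is $2p$, so the product has rank $2p$ precisely when
both factors do. The rank condition therefore says that the $p$ vectors
$D_a$ are linearly independent, and that the $2p$ vectors $f_a$, $Yf_a$
are linearly independent.

By the first property, for each parton $a$ there is a weight $r_a$ with
$D_{a'}\cdot r_a=\delta_{aa'}$. Equation~(\ref{eq:matrices}) gives
$Sr_a=f_a\neq0$ and $\Delta r_a=(v_a+w_aY)f_a$. Each pair in
Eq.~(\ref{eq:result}) is thus a solution.

Conversely, let $(v,w,r)$ be any solution, and put $\rho_a=D_a\cdot r$.
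Substituting Eq.~(\ref{eq:matrices}) into Eq.~(\ref{eq:root}) gives
\begin{equation}
\sum_a\rho_a(v_a-v)\,f_a+\sum_a\rho_a(w_a-w)\,Yf_a=0.
\label{eq:unique}
\end{equation}
By the second property every coefficient vanishes. Since
$Sr=\sum_a\rho_af_a\neq0$, some $\rho_a$ is nonzero, and for that parton
$(v,w)=(v_a,w_a)$. This completes the proof.

In physical terms, an asymmetry that is independent of the target
certifies that the weights have selected partons with a single set of
couplings. We assumed no relation between the proton and neutron, and
none between different flavours. CSV in the distributions or in
fragmentation, strangeness, charm and nuclear modifications all change
$f_a$ or $D_a$, but they do not move the solutions (\ref{eq:result}). The
same is true of helicity-independent normalisations of the rows, and of
hadron efficiencies and misidentification rates that depend only on the
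columns.

Only a discrete labelling of the solutions remains. It is settled by
qualitative facts, such as the dominance of quarks over antiquarks, and
of $u$ over $d$ in the proton, at large $x$.

The result is simplest for $p$ columns and $p$ rows with a common value
of $Y$. Writing $\lambda_a=v_a+w_aY$, we have
$\Delta-\lambda S=f\,{\rm diag}(\lambda_a-\lambda)\,D$, and hence
\begin{equation}
\det(\Delta-\lambda S)=\det S\,\prod_a(\lambda_a-\lambda).
\label{eq:det}
\end{equation}
Whenever $\det S\neq0$, the eigenvalues of $S^{-1}\Delta$ are
$(C_{1q}\pm YC_{2q})/e_q$.\footnote{In this case no expansion in $\kappa$
is needed. The eigenvalues are the complete electron--parton asymmetries
divided by $\kappa$.}

\subsection{A symmetric sea}

The rank condition involves only $S$, so it can be tested before any
asymmetry is measured. Natural columns for the six light partons are
$\pi^\pm$, $K^\pm$, protons and antiprotons. The condition does fail in
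one case of practical interest, namely when a sea flavour has
$f_q=f_{\bar q}$. The $u$ and $d$ couplings can still be extracted.

Suppose that the $D_a$ are independent, and that the $f_a$ and $Yf_a$ are
independent once each such repeated vector is counted only once. Take the
set of columns to be closed under $h\leftrightarrow\bar h$, and let
$\bar r$ be $r$ with hadrons and antihadrons interchanged. Charge
conjugation gives $D_a\cdot\bar r=\rho_{\bar a}$, so that
\begin{equation}
S(r-\bar r)=\sum_q(\rho_q-\rho_{\bar q})(f_q-f_{\bar q}).
\end{equation}
We retain only the solutions of Eq.~(\ref{eq:root}) with
$Sr\neq S\bar r$. For any such solution, $\rho_a\neq0$ for some parton
with $f_a\neq f_{\bar a}$. The vectors $f_a$ and $Yf_a$ of this parton
occur just once in Eq.~(\ref{eq:unique}), so again $(v,w)=(v_a,w_a)$.
Conversely, the weight $r_a$ of any such parton is retained, because
$Sr_a=f_a$ and $S\bar r_a=f_{\bar a}$. The retained solutions are
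therefore exactly those of the flavours with $f_q\neq f_{\bar q}$, which
include $u$ and $d$.

\section{Charge differences}

The vector couplings can also be obtained without measuring transverse
momentum, and from smaller matrices. Differences between $h$ and $\bar h$
yields are known to isolate valence distributions \cite{ChristovaLeader}.
Let $G[g]_{ih}$ be a fixed moment in $z$ of the $h-\bar h$ difference of
the semi-inclusive structure function $F_2[g]$.

Through order $\alpha_s$ the partonic channels are $q\to q$, $q\to g$,
$g\to q$ and their conjugates, each proportional to $e_qg_q$ \cite{AEMP}.
The last two cancel in the difference by charge conjugation. Taking the
moment turns the convolution in $z$ into a product, which leaves
\begin{equation}
G[g]_{ih}=\sum_qe_qg_q\,\varphi_{iq}\,d_{qh}.
\end{equation}
Here $\varphi_{iq}$ is $q^-$ convoluted in $x$ with the coefficient
function, and $d_{qh}$ is the moment of $D_q^h-D_q^{\bar h}$. It follows
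that
\begin{equation}
\left(G[C_1]-v\,G[e]\right)_{ih}
=\sum_qe_q^2\,(v_q-v)\,\varphi_{iq}\,d_{qh}.
\end{equation}
Take four flavours with generation-independent couplings. At $v=v_u$ only
$d$ and $s$ survive in the sum, and at $v=v_d$ only $u$ and $c$ survive.
In either case the matrix has rank at most two. For any three rows, and
for pion, kaon and proton columns,
\begin{equation}
\det\left(G[C_1]-v\,G[e]\right)=0
\quad\mbox{at}\quad v=\tfrac32C_{1u}\quad\mbox{and}\quad v=-3C_{1d}.
\end{equation}
If $\det G[e]\neq0$, these are two of the three roots of a measured
cubic, for arbitrary CSV, $s^\pm$ and $c^\pm$. If instead $s^-=c^-=0$,
the same argument applies to $2\times2$ matrices and the equation is a
quadratic. Unlike Eq.~(\ref{eq:result}), this version receives
structure-dependent corrections at order $\alpha_s^2$.

\section{Residual corrections and statistical cost}

We work at a common $Y$. For any row weights $\ell$ and column weights
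$r$ with $\ell^TSr\neq0$, Eq.~(\ref{eq:matrices}) gives
\begin{equation}
\frac{\ell^T\Delta\,r}{\ell^TS\,r}-\lambda_a=
\frac{\sum_{a'}(\lambda_{a'}-\lambda_a)\,
(\ell\cdot f_{a'})\,(D_{a'}\cdot r)}{\ell^TS\,r}.
\end{equation}
An unwanted parton contributes only if it passes both sets of weights.
This is useful when a rare flavour cannot be resolved in the data. If
$\ell$ and $r$ are chosen to cancel it using global fits, the bias is the
product of a distribution error and a fragmentation error. In
Eq.~(\ref{eq:deuteron}), by contrast, the bias is linear in the
distribution error.

Now let $\ell_a$ and $r_a$ be dual to the $f_a$ and $D_a$. In these bases
$S$ is the unit matrix and $\Delta$ is diagonal. A small change in the
data then moves a simple eigenvalue by
\begin{equation}
\delta\lambda_a=\ell_a^T\left(\delta\Delta-\lambda_a\,\delta S\right)r_a.
\label{eq:shift}
\end{equation}
Power corrections that can be absorbed into $f_a$ or $D_a$ have no
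effect. Those that survive either correlate the target with the fragment,
alter the $y$ dependence, or involve interference between flavours. We
have not bounded them. They would have to be controlled through the
stability of the eigenvalues in $b$ and $Q^2$. Electroweak and QED
radiative corrections must also be applied, and the beam polarisation $P$
must be known.

Equation~(\ref{eq:shift}) also gives the statistical error. As an
illustration, consider a two-flavour parton model with proton and neutron
rows, $d/u=1/2$ in the proton, and one counted pion per event. Let a $u$
quark give a $\pi^+$, and a $d$ quark a $\pi^-$, with probability $3/4$.
With each row of $S$ normalised to unit sum,
\begin{equation}
\begin{aligned}
f_u&=(\tfrac89,\tfrac23),& D_u&=(\tfrac34,\tfrac14),&
\ell_u&=(\tfrac32,-\tfrac12),& r_u&=(\tfrac32,-\tfrac12),\\
f_d&=(\tfrac19,\tfrac13),& D_d&=(\tfrac14,\tfrac34),&
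\ell_d&=(-3,4),& r_d&=(-\tfrac12,\tfrac32).
\end{aligned}
\end{equation}
With $N_i$ events in row $i$, the variance of $\Delta_{ij}$ is
$S_{ij}/(P^2\kappa^2N_i)$. The error on $S$ is smaller by a factor of
order $\kappa$. For the optimal sharing of $N$ events between the rows, a
combination $\sum_{ij}W_{ij}\Delta_{ij}$ has the error
\begin{equation}
\frac{R}{P\kappa\sqrt N},\qquad
R=\sum_i\Big(\sum_jW_{ij}^2S_{ij}\Big)^{1/2}.
\end{equation}
For $C_q\equiv C_{1q}+YC_{2q}$ the weights are $W=e_q\ell_qr_q^T$. They
give $R=1.7$ for $C_u$, $R=2.3$ for $C_d$ and $R=5.2$ for $2C_u-C_d$.

Inclusive scattering from the deuteron measures only the last
combination, with $R=5/3$. In this example the removal of the hadronic
input thus costs a factor of three in statistical error at equal numbers
of events. An error of 0.007 on $2C_u-C_d$, or about 1\%, would need
$2.4\times10^9$ tagged events at $Q^2=100\gev^2$ and $P=0.85$. Resolving
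the antiquarks, which Eq.~(\ref{eq:det}) uses to separate $C_{2q}$ from
$C_{1q}$, would cost more. The method therefore requires a very
high-luminosity experiment with hadron identification. In return, the
uncertainty from parton distributions is replaced by one that decreases
with the size of the data set.

\begin{thebibliography}{99}

\bibitem{Young} R.~D. Young, ``Nucleon structure in the search for new
physics'' (2011), arXiv:1102.3231.

\bibitem{WangThomas} X.-G. Wang and A.~W. Thomas (2024),
arXiv:2403.07327.

\bibitem{JAM} R.~M. Whitehill, M.~M. Dalton, T.~Liu, W.~Melnitchouk and
N.~Sato (2026), arXiv:2606.26056.

\bibitem{YCTR} R.~D. Young, R.~D. Carlini, A.~W. Thomas and J.~Roche,
\emph{Phys. Rev. Lett.} \textbf{99}, 122003 (2007).

\bibitem{Qweak} D.~Androi\'c et al., \emph{Nature} \textbf{557}, 207
(2018).

\bibitem{PVDIS} D.~Wang et al., \emph{Nature} \textbf{506}, 67 (2014).

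\bibitem{SoLID} J.~Arrington et al., \emph{J. Phys.} \textbf{G50}, 110501
(2023).

\bibitem{CahnGilman} R.~N. Cahn and F.~J. Gilman, \emph{Phys. Rev.}
\textbf{D17}, 1313 (1978).

\bibitem{Bjorken} J.~D. Bjorken, \emph{Phys. Rev.} \textbf{D18}, 3239
(1978).

\bibitem{Horsley} R.~Horsley et al., \emph{Phys. Rev.} \textbf{D83},
051501 (2011), arXiv:1012.0215.

\bibitem{Shanahan} P.~E. Shanahan, A.~W. Thomas and R.~D. Young,
\emph{Phys. Rev.} \textbf{D87}, 094515 (2013).

\bibitem{WTY} X.-G. Wang, A.~W. Thomas and R.~D. Young,
\emph{Phys. Lett.} \textbf{B753}, 595 (2016).

\bibitem{H1} V.~Andreev et al. (H1 Collaboration) (2018),
arXiv:1806.01176.

\bibitem{VVM} J.~A.~M. Vermaseren, A.~Vogt and S.~Moch,
\emph{Nucl. Phys.} \textbf{B724}, 3 (2005).

\bibitem{MochVogt} S.~Moch and A.~Vogt, \emph{JHEP} \textbf{11}, 099
(2009), arXiv:0909.2124.

\bibitem{BJM} D.~Boer, R.~Jakob and P.~J. Mulders, \emph{Nucl. Phys.}
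\textbf{B564}, 471 (2000), hep-ph/9907504.

\bibitem{ChenYang} K.-B. Chen and W.-H. Yang (2020), arXiv:2004.01359.

\bibitem{Bonino} L.~Bonino et al. (2025), arXiv:2506.19926.

\bibitem{Anderson} T.~W. Anderson, \emph{Psychometrika} \textbf{19}, 1
(1954).

\bibitem{LRA} S.~E. Leurgans, R.~T. Ross and R.~B. Abel,
\emph{SIAM J. Matrix Anal. Appl.} \textbf{14}, 1064 (1993).

\bibitem{LW} M.~L\"uscher and U.~Wolff, \emph{Nucl. Phys.} \textbf{B339},
222 (1990).

\bibitem{LEP} S.~Schael et al., \emph{Phys. Rept.} \textbf{427}, 257
(2006), hep-ex/0509008.

\bibitem{Topics} E.~M. Metodiev and J.~Thaler, \emph{Phys. Rev. Lett.}
\textbf{120}, 241602 (2018).

\bibitem{Simplex} G.~de~la Fuente and J.~Thaler (2026), arXiv:2607.24921.

\bibitem{Bessel} D.~Boer, L.~Gamberg, B.~Musch and A.~Prokudin,
\emph{JHEP} \textbf{10}, 021 (2011).

\bibitem{Collins} J.~Collins, \emph{Foundations of Perturbative QCD},
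Cambridge University Press, 2011.

\bibitem{JMY} X.~Ji, J.-P. Ma and F.~Yuan, \emph{Phys. Rev.}
\textbf{D71}, 034005 (2005).

\bibitem{STW} I.~W. Stewart, F.~J. Tackmann and W.~J. Waalewijn,
\emph{Phys. Rev.} \textbf{D81}, 094035 (2010).

\bibitem{Baikov} P.~A. Baikov, K.~G. Chetyrkin, A.~V. Smirnov,
V.~A. Smirnov and M.~Steinhauser, \emph{Phys. Rev. Lett.} \textbf{102},
212002 (2009).

\bibitem{Primo} T.~Gehrmann and A.~Primo, \emph{Phys. Lett.}
\textbf{B816}, 136223 (2021).

\bibitem{ChristovaLeader} E.~Christova and E.~Leader, \emph{Phys. Rev.}
\textbf{D79}, 014019 (2009).

\bibitem{AEMP} G.~Altarelli, R.~K. Ellis, G.~Martinelli and S.-Y. Pi,
\emph{Nucl. Phys.} \textbf{B160}, 301 (1979).

\end{thebibliography}

\end{document}
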